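\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Levi}{\mathrm{Levi}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\obs}{\mathrm{obs}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The canonical connection in quaternionic CR geometry]
{A short construction of the canonical connection in quaternionic CR geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kamada and Nayatani proved that an ultra-pseudoconvex quaternionic
pseudohermitian manifold of dimension greater than seven has a canonical
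three-plane field, and with it an analogue of the Tanaka-Webster connection.
We give a short proof of their theorem. The condition defining the
three-plane field is the vanishing of one trace, and the variation of this
trace is read off from two eigenvalues of a linear operator on $so(4n)$.
\end{abstract}

\maketitle

\section*{Introduction.}

On a strongly pseudoconvex CR manifold, a contact form singles out a
direction transverse to the contact distribution, that of its Reeb field.
The Tanaka-Webster connection \cite{tana}, \cite{web} is built on the
resulting splitting of the tangent bundle.
Kamada and Nayatani \cite{kn} developed a quaternionic counterpart of this
geometry, which applies to real hypersurfaces of quaternionic manifolds.
There the manifold has dimension $4n+3$, the contact form is replaced by
three one-forms $\theta_1,\theta_2,\theta_3$, and the Levi form gives their
common kernel $Q$ an $Sp(n)\cdot Sp(1)$-structure.
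Each admissible complement of $Q$ determines a metric connection, whose
failure to preserve this structure along $Q$ is a tensor $\omega^{\obs}$.
The main theorem of \cite{kn} states that if $n\geq 2$ and the structure is
ultra-pseudoconvex, then one irreducible component of $\omega^{\obs}$,
denoted by $\omega^{E\otimes H}$, vanishes for exactly one admissible
complement. The connection of this complement is the canonical connection.

The proof in \cite{kn}, the only one we know of, contains three computations.
The first follows basis vectors through a chain of module isomorphisms, in
order to turn $\omega^{E\otimes H}=0$ into $2n$ equations for the connection
forms in a complex frame. The second finds, term by term and with a case
distinction among the three complex structures, how these equations vary
with the complement. The third establishes integrability for a whole
two-sphere of almost CR structures, in order to glue the local Levi forms.

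In this paper we prove the same theorem without these computations, and
without complex frames. We never need a formula for $\omega^{E\otimes H}$:
by Schur's lemma it vanishes exactly when the trace of $\omega^{\obs}$ does.
The rest comes from using integrability in the following form: as a
skew-symmetric endomorphism of $Q$, the two-form $d\theta_a$ equals $I_a+A_a$,
where $I_a\in sp(1)$ is the $a$-th complex structure and $A_a\in sp(n)$.
This statement is preserved by rotations of the index $a$, which settles the
gluing. It also means that the operator governing the variation of the trace
has to be evaluated only on $sp(1)$ and $sp(n)$, where it is scalar.
The two scalars are in the ratio $(2n+1):(-3)$, and this ratio produces
the bilinear form in the definition of ultra-pseudoconvexity.

Several ingredients are due to others. We retain the plan of \cite{kn}, which
is to vary the complement in Koszul's formula and solve a linear equation,
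and we arrive at the same equation. Fixing a complement by a condition on the
connection goes back to Biquard \cite{biq} and Duchemin \cite{duc} in
quaternionic contact geometry; see also Conti \cite{con}.
The connection attached to a given complement is an instance of a general
sub-Riemannian construction of Hladky \cite[\S 2]{hla}.
On an almost quaternion-Hermitian manifold, the analogue of $\omega^{\obs}$
is the intrinsic torsion, which was decomposed by Swann \cite{swa}.
In that setting Mart\'{\i}n Cabrera and Swann \cite[\S 3]{ms} expressed the
$E\otimes H$-component by the trace used here, and their formulas contain the
projection \eqref{projection}. We prove what we need of these facts, taking
from representation theory only Schur's lemma and the decomposition of the
tensor square of the standard $Sp(n)$-module.

In \S 1 we recall the definitions and put integrability in the form described
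above. In \S 2 we prove the theorem, first for hyper and then for quaternionic
pseudohermitian structures, and recover the conformal transformation law.
The two scalars are computed in \S 3.

As for notation, when $a,b,c$ occur together they are $1,2,3$ in cyclic order.
Sums over $a$ or $p$ run from $1$ to $3$, and sums over $i$ from $1$ to $4n$.

\section{Hyper and quaternionic pseudohermitian structures}

The definitions in this section are those of \cite{kn}.
Let $M$ be a connected orientable manifold of dimension $4n+3$.
An almost CR structure on $M$ is a hyperplane field with a complex structure.
An {\em almost hyper CR structure} consists of two of them, $(Q_1,I_1)$ and
$(Q_2,I_2)$, such that $Q_1$ is transverse to $Q_2$ and $I_1I_2=-I_2I_1$ on
$I_1(Q_1\cap Q_2)\cap I_2(Q_1\cap Q_2)$.
A third is given by $Q_3=I_1(Q_1\cap Q_2)+I_2(Q_1\cap Q_2)$, with
$I_3=-I_2I_1$ on the first summand and $I_3=I_1I_2$ on the second.
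The bundle $Q=Q_1\cap Q_2\cap Q_3$ has rank $4n$, and $I_1,I_2,I_3$ act on it
with $I_aI_b=-I_bI_a=I_c$.
We call a bilinear form $\beta$ on $Q$ {\em invariant} if all three preserve
it, or equivalently, if $\beta(IX,Y)+\beta(X,IY)=0$ for every $I$ in their span.

A triple of one-forms $\theta=(\theta_1,\theta_2,\theta_3)$ is
{\em compatible} if $\ker\theta_a=Q_a$ and $\theta_a\circ I_b=\theta_c$ on
$Q_b$. We fix such a $\theta$.
A triple of vector fields $T_a\in\Gamma(Q_b\cap Q_c)$, transverse to $Q$, is
{\em admissible} if $I_aT_b=T_c$. Its span $Q^\perp$, a complement of $Q$, is
an {\em admissible three-plane field}.
One obtains such a triple from any $T_1\in\Gamma(Q_2\cap Q_3)$ transverse to
$Q$ by putting $T_2=I_3T_1$ and $T_3=I_1T_2$.
Since $\theta_a(T_a)=\theta_a(I_bT_c)=\theta_c(T_c)$, we can and always do
rescale an admissible triple so that $\theta_a(T_p)=\delta_{ap}$.
Admissible triples then correspond bijectively to admissible three-plane fields.

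\begin{Lemma}\label{triples}
If $(T_a)$ is one admissible triple, then $V\mapsto (T_a+2I_aV)$ is a
bijection from $\Gamma(Q)$ onto the set of all admissible triples.
\end{Lemma}

\begin{proof}
A triple $(T_a+W_a)$ is admissible exactly when $W_a\in\Gamma(Q)$ and
$W_a=I_bW_c$. The last equation is equivalent to $I_aW_a=I_cW_c$.
Thus it says that $V=-\frac12 I_aW_a$ does not depend on $a$.
\end{proof}

An almost hyper CR structure is a {\em hyper CR structure} if, for all
$X,Y\in\Gamma(Q)$ and all $a$,
\begin{gather*}
[X,Y]-[I_aX,I_aY]\in\Gamma(Q_a),\\
I_a([X,Y]-[I_aX,I_aY])-[X,I_aY]-[I_aX,Y]\in\Gamma(Q).
\end{gather*}
We assume this from now on. As $d\theta_a(X,Y)=-\theta_a([X,Y])$, the first
condition says that $I_a$ preserves $d\theta_a|_Q$.
Applying $\theta_c$ to the second gives
$$
d\theta_b(X,Y)-d\theta_b(I_aX,I_aY)=d\theta_c(X,I_aY)+d\theta_c(I_aX,Y).
$$
With $I_bY$ in place of $Y$, this shows that the {\em Levi form}
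\begin{equation}\label{levi}
\Levi_\theta(X,Y)=\tfrac12\bigl(d\theta_a(X,I_aY)+d\theta_a(I_bX,I_cY)\bigr),
\quad X,Y\in Q,
\end{equation}
is independent of $a$. It is symmetric and invariant, being the average of the
symmetric, $I_a$-invariant form $d\theta_a(\cdot,I_a\cdot)$ and its pull-back
by $I_b$. It has the following characterization.

\begin{Lemma}\label{structure}
A symmetric invariant form $\gamma$ on $Q$ equals $\Levi_\theta$ if and only if
the three two-forms $\sigma_a=d\theta_a|_Q-\gamma(I_a\cdot,\cdot)$ are invariant.
\end{Lemma}

\begin{proof}
In any case $I_a$ preserves $\sigma_a$. By \eqref{levi},
$$
2\,\Levi_\theta(X,Y)-2\gamma(X,Y)=\sigma_a(X,I_aY)-\sigma_a(I_bX,I_bI_aY),
$$
and this vanishes identically if and only if $I_b$ also preserves $\sigma_a$.
\end{proof}

\begin{Definition}
If $g=\Levi_\theta$ is positive definite, $(M,\theta)$ is a {\em hyper
pseudohermitian manifold}. It is {\em ultra-pseudoconvex} if, in addition,
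the form
$$
h(X,Y)=(2n+4)\,g(X,Y)-\sum_a d\theta_a(X,I_aY),\quad X,Y\in Q,
$$
is definite.
\end{Definition}

On a hyper pseudohermitian manifold, let $so(Q)$ denote the $g$-skew
endomorphisms of $Q$. Inside it, let $sp(1)$ be the span of $I_1,I_2,I_3$, and
$sp(n)$ the centralizer of $sp(1)$. By Lemma \ref{structure}, for $X,Y\in Q$,
\begin{equation}\label{L}
d\theta_a(X,Y)=g(L_aX,Y),\quad\text{where } L_a=I_a+A_a,\quad A_a\in sp(n).
\end{equation}
Hence $h(X,Y)=g(h^\#X,Y)$, with
\begin{equation}\label{h}
h^\#=(2n+1)\,\id+\sum_a A_aI_a.
\end{equation}

We turn to quaternionic structures. For ${\bf v}\in\R^3$ put
$\theta_{\bf v}=\sum v_a\theta_a$ and $T_{\bf v}=\sum v_aT_a$.
If $|{\bf v}|=1$, define a complex structure $I_{\bf v}$ on
$Q_{\bf v}=\ker\theta_{\bf v}$ by
$$
I_{\bf v}=\sum_a v_aI_a\ \text{ on } Q,\qquad
I_{\bf v}T_{\bf w}=T_{{\bf v}\times{\bf w}}\ \text{ for } {\bf w}\perp{\bf v}.
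$$
By Lemma \ref{triples} and the quaternion relations, every admissible triple
gives the same $I_{\bf v}$.

\begin{Definition}
A {\em quaternionic pseudohermitian structure} on $M$ is an open cover with a
hyper pseudohermitian structure on each member, any two of which are related
on their overlap by
$$
\theta'_{\bf v}=\theta_{S{\bf v}},\quad I'_{\bf v}=I_{S{\bf v}}
\qquad (|{\bf v}|=1)
$$
for some $SO(3)$-valued function $S$. It is {\em ultra-pseudoconvex} if the
local structures are.
\end{Definition}

\begin{Lemma}\label{overlap}
On an overlap, the two local structures have the same $Q$, $g$, $sp(1)$ and
$\sum_a\theta_a^2$, and the same admissible three-plane fields.
\end{Lemma}

\begin{proof}
Let ${\bf s}_a=(s_{a1},s_{a2},s_{a3})$ be the image under $S$ of the $a$-th
standard basis vector. Then $\theta'_a=\sum_p s_{ap}\theta_p$, so $Q$ and
$\sum_a\theta_a^2$ are unchanged. On $Q$ we have $I'_a=\sum_p s_{ap}I_p$ and
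$d\theta'_a=\sum_p s_{ap}\,d\theta_p$. Thus the span of the $I_a$ is unchanged,
and
$$
d\theta'_a|_Q-g(I'_a\cdot,\cdot)=\sum_p s_{ap}\,g(A_p\cdot,\cdot)
$$
is invariant, whence $\Levi_{\theta'}=g$ by Lemma \ref{structure}.
If $(T_a)$ is admissible for the first structure, then $T'_a=T_{{\bf s}_a}$
satisfy $\theta'_a(T'_p)=\delta_{ap}$ and
$I'_aT'_b=T_{{\bf s}_a\times{\bf s}_b}=T'_c$. So they form an admissible triple
for the second, with the same span. The converse follows by symmetry.
\end{proof}

\section{Canonical connection}

Let $(M,\theta)$ be a hyper pseudohermitian manifold and $Q^\perp$ an
admissible three-plane field. We give $Q$ the metric $g$ and $Q^\perp$ the
metric $\sum_a\theta_a^2$. Subscripts denote components with respect to
$TM=Q\oplus Q^\perp$. We begin with the connection of this splitting
(cf.~\cite[\S 3]{kn}, \cite[\S 2]{hla}).

\begin{Proposition}\label{connection}
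Exactly one connection $\nabla$ on $TM$ preserves $Q$, $Q^\perp$ and their
metrics, and satisfies the following for $(F,F')=(Q,Q^\perp)$ and
$(F,F')=(Q^\perp,Q)$:
\begin{enumerate}
\item[(i)] $\Tor(X,Y)_F=0$ for $X,Y\in F$;
\item[(ii)] for $U\in F'$, the endomorphism $X\mapsto\Tor(U,X)_F$ of $F$ is
symmetric.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $X,Y,Z\in\Gamma(F)$ and $U\in\Gamma(F')$, and write $(\cdot,\cdot)$ for the
metric of $F$. As for the Levi-Civita connection, metricity and (i) give
Koszul's formula
\begin{equation}\label{koszul}
\begin{split}
2(\nabla_XY,Z)={}&X(Y,Z)+Y(X,Z)-Z(X,Y)\\
&+([X,Y]_F,Z)-([X,Z]_F,Y)-([Y,Z]_F,X).
\end{split}
\end{equation}
Metricity prescribes the part of $(\nabla_UX,Y)$ symmetric in $X,Y$. Since
$\Tor(U,X)_F=\nabla_UX-[U,X]_F$, condition (ii) prescribes the skew part. Thus
$$
2(\nabla_UX,Y)=U(X,Y)+([U,X]_F,Y)-([U,Y]_F,X).
$$
Conversely, these two formulas define a metric connection on each $F$, and the
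direct sum satisfies (i) and (ii).
\end{proof}

Assume now that $n\geq 2$. Decompose
$$
so(Q)=sp(n)\oplus sp(1)\oplus\m
$$
orthogonally with respect to the trace form, and let $P$ be the projection
onto $\m$. Take a local orthonormal frame $(\varepsilon_i)$ of $Q$ with
$\varepsilon_{4k-3+a}=I_a\varepsilon_{4k-3}$ for $1\leq k\leq n$.
For $X\in Q$, define $\omega(X)\in so(Q)$ by
$\omega(X)\varepsilon_i=\nabla_X\varepsilon_i$, and put
$$
\omega^{\obs}(X)=P(\omega(X)),\qquad
\tau=\sum_i\omega^{\obs}(\varepsilon_i)\,\varepsilon_i .
$$
Changing the frame by an $Sp(n)\cdot Sp(1)$-valued function adds an element of
$sp(n)\oplus sp(1)$ to $\omega(X)$. So $\omega^{\obs}\in\Gamma(Q^*\otimes\m)$
and its trace $\tau\in\Gamma(Q)$ depend only on $\nabla$, $g$ and $sp(1)$.

Let $E=\C^{2n}$ and $H=\C^2$ be the standard modules of $Sp(n)$ and $Sp(1)$.
Each fibre of $Q\otimes\C$ is isomorphic to the irreducible module $E\otimes H$
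(see \cite{sal} for this formalism). We write $\omega^{E\otimes H}$ for the
component of $\omega^{\obs}$ in the $E\otimes H$-isotypic part of
$(Q^*\otimes\m)\otimes\C$.

\begin{Lemma}\label{schur}
$\omega^{E\otimes H}=0$ if and only if $\tau=0$.
\end{Lemma}

\begin{proof}
We work at a point, complexify all modules, and put $G=Sp(n)\cdot Sp(1)$.
The module
$$
Q\otimes Q\cong(S^2E\oplus\Lambda^2_0E\oplus\C)\otimes(S^2H\oplus\C)
$$
is a sum of six inequivalent irreducible modules. Its skew part consists of
$sp(n)\cong S^2E$, $sp(1)\cong S^2H$ and $\m\cong\Lambda^2_0E\otimes S^2H$.
Therefore
$$
\mathrm{Hom}_G(Q^*\otimes\m,Q)\cong\mathrm{Hom}_G(\m,Q\otimes Q)
$$
is one-dimensional, that is, $E\otimes H$ occurs exactly once in $Q^*\otimes\m$.
The trace $Q^*\otimes\m\to Q$ is equivariant, and it is nonzero because it
sends $g(X,\cdot)\otimes B$ to $BX$. By Schur's lemma it is injective on the
summand $E\otimes H$ and zero on all the others.
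\end{proof}

For $X,Y\in Q$, define $X\wedge Y\in so(Q)$ by
$(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$. For $L\in so(Q)$, define an endomorphism
$C(L)$ of $Q$ by
$$
C(L)W=\sum_i P(L\varepsilon_i\wedge W)\,\varepsilon_i .
$$
The next lemma is linear algebra, and is proved in \S 3.

\begin{Lemma}\label{eigenvalues}
Put $\kappa=(n-1)/(2n)$. Then $C(L)=(2n+1)\kappa L$ for $L\in sp(1)$, and
$C(L)=-3\kappa L$ for $L\in sp(n)$.
\end{Lemma}

\begin{Theorem}[Kamada-Nayatani]\label{main}
On an ultra-pseudoconvex hyper pseudohermitian manifold of dimension greater
than seven, exactly one admissible three-plane field has
$\omega^{E\otimes H}=0$.
\end{Theorem}

This is the {\em canonical three-plane field}. Its admissible triple is the
{\em canonical triple}, and its connection is the {\em canonical connection}.

\begin{proof}
Take any admissible triple $(T_a)$. By Lemma \ref{triples}, the others are
$\widehat T_a=T_a+2I_aV$ with $V\in\Gamma(Q)$, and we mark the associated
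objects with a hat. For $X,Y\in\Gamma(Q)$ we have
$[X,Y]_Q=[X,Y]+\sum_a d\theta_a(X,Y)T_a$. Passing to $(\widehat T_a)$
therefore adds $2\sum_a g(L_aX,Y)I_aV$ to $[X,Y]_Q$, and \eqref{koszul} gives
$$
\widehat\omega(X)-\omega(X)=\sum_a\bigl(L_aX\wedge I_aV-g(I_aV,X)L_a\bigr).
$$
By \eqref{L}, $P(L_a)=0$. We apply $P$ and take the trace. Lemma
\ref{eigenvalues} and \eqref{h} then yield
\begin{equation}\label{variation}
\widehat\tau-\tau=\sum_a C(L_a)I_aV
=\kappa\sum_a\bigl((2n+1)I_a-3A_a\bigr)I_aV=-3\kappa\,h^\#V.
\end{equation}
Here $\kappa\neq0$ because $n\geq2$, and $h^\#$ is invertible by
ultra-pseudoconvexity. So $\widehat\tau=0$ for exactly one $V$, namely the
smooth section $V=(3\kappa h^\#)^{-1}\tau$. The theorem now follows from
Lemma \ref{schur}.
\end{proof}

\begin{Theorem}[Kamada-Nayatani]\label{global}
On an ultra-pseudoconvex quaternionic pseudohermitian manifold of dimension
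greater than seven, the canonical three-plane fields and canonical connections
of the local structures are the restrictions of a single three-plane field and
a single connection.
\end{Theorem}

\begin{proof}
By Lemma \ref{overlap}, two local structures have the same admissible
three-plane fields on their overlap, and they assign to each of these the same
$\nabla$ and the same $\tau$. By Lemma \ref{schur} and the uniqueness in Theorem
\ref{main}, applied to each component of the overlap, their canonical
three-plane fields agree there. Hence so do their canonical connections.
\end{proof}

The conformal transformation law of \cite[\S 3]{kn} also follows from
Lemma \ref{eigenvalues}.

\begin{Proposition}
In the setting of Theorem \ref{main}, let $(T_a)$ be the canonical triple of
$\theta$. The canonical triple of $\theta'=e^{2f}\theta$ is
$(e^{-2f}(T_a+2I_aV))$, where $h(V,\cdot)=-(2n+1)\,df|_Q$.
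\end{Proposition}

\begin{proof}
Let $N\in\Gamma(Q)$ be $g$-dual to $df|_Q$. For arbitrary $V\in\Gamma(Q)$,
consider the span of the $T_a+2I_aV$. We mark its objects with a hat when they
are formed with $\theta$, and with a prime when they are formed with $\theta'$.
Since $g'=e^{2f}g$, formula \eqref{koszul} gives
$\omega'(X)=\widehat\omega(X)-X\wedge N$ for the frame $(e^{-f}\varepsilon_i)$.
Now $X\wedge N+\sum_a I_aX\wedge I_aN$ lies in $sp(n)$, so
$-P(X\wedge N)=\sum_a P(I_aX\wedge I_aN)$. Using \eqref{variation} with
$\tau=0$, we get
$$
e^{2f}\tau'=\widehat\tau+\sum_a C(I_a)I_aN
=-3\kappa\bigl(h^\#V+(2n+1)N\bigr).
$$
This vanishes for the stated $V$, and the factor $e^{-2f}$ makes the triple
dual to $\theta'$.
\end{proof}

\section{Proof of Lemma \ref{eigenvalues}}

Give $so(Q)$ the inner product $\langle B,B'\rangle=-\frac12\tr(BB')$. Then
$\langle B,X\wedge Y\rangle=g(BX,Y)$, and $I_1,I_2,I_3$ are orthogonal with
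squared norm $2n$. The projection onto $sp(n)$ is the average of the
conjugations by $\id,I_1,I_2,I_3$. Subtracting from $X\wedge Y$ its
projections onto $sp(n)$ and $sp(1)$, we obtain
\begin{equation}\label{projection}
P(X\wedge Y)=\frac34\,X\wedge Y-\frac14\sum_p I_pX\wedge I_pY
-\frac1{2n}\sum_p g(I_pX,Y)\,I_p .
\end{equation}
For every endomorphism $B$ of $Q$ and every $L\in so(Q)$,
$$
\sum_i(B\varepsilon_i\wedge Y)\varepsilon_i=(\tr B)Y-BY,\qquad
\sum_i g(I_pL\varepsilon_i,Y)\,\varepsilon_i=LI_pY .
$$
Use the first identity with $B=L$ and $B=I_pL$ for the first two terms of
\eqref{projection}, and the second identity for the last term. The result is
$$
C(L)=-\frac34\,L-\frac14\sum_p\tr(I_pL)\,I_p
+\Bigl(\frac14-\frac1{2n}\Bigr)\sum_p I_pLI_p .
$$
For $L\in sp(1)$ the two sums are $-4nL$ and $L$, so that
$$
C(L)=\Bigl(n-\frac12-\frac1{2n}\Bigr)L=(2n+1)\kappa L.
$$
For $L\in sp(n)$ they are $0$ and $-3L$, so that
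$$
C(L)=\Bigl(-\frac32+\frac3{2n}\Bigr)L=-3\kappa L .
$$
This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{biq}
O.~Biquard, {\em M\'etriques d'Einstein asymptotiquement sym\'etriques},
Ast\'erisque {\bf 265} (2000).

\bibitem{con}
D.~Conti, {\em Intrinsic torsion in quaternionic contact geometry},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 16} (2016), 625--674.

\bibitem{duc}
D.~Duchemin, {\em Quaternionic contact structures in dimension $7$},
Ann. Inst. Fourier (Grenoble) {\bf 56} (2006), 851--885.

\bibitem{hla}
R.~K.~Hladky, {\em Connections and curvature in sub-Riemannian geometry},
arXiv:0912.3535.

\bibitem{kn}
H.~Kamada and S.~Nayatani, {\em Quaternionic CR geometry},
Hokkaido Math. J. {\bf 42} (2013), 159--207; arXiv:1302.3659.

\bibitem{ms}
F.~Mart\'{\i}n Cabrera and A.~Swann, {\em The intrinsic torsion of almost
quaternion-Hermitian manifolds},
Ann. Inst. Fourier (Grenoble) {\bf 58} (2008), 1455--1497.

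\bibitem{sal}
S.~Salamon, {\em Quaternionic K\"ahler manifolds},
Invent. Math. {\bf 67} (1982), 143--171.

\bibitem{swa}
A.~Swann, {\em Aspects symplectiques de la g\'eom\'etrie quaternionique},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 308} (1989), 225--228.

\bibitem{tana}
N.~Tanaka, {\em A differential geometric study on strongly pseudo-convex
manifolds}, Kinokuniya, Tokyo, 1975.

\bibitem{web}
S.~M.~Webster, {\em Pseudo-Hermitian structures on a real hypersurface},
J. Differential Geom. {\bf 13} (1978), 25--41.

\end{thebibliography}

\end{document}
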